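\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\tC}{\widetilde C}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}

\title[Simple Jacobians with non-commutative endomorphisms]{Simple Jacobians with non-commutative endomorphism algebras}
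\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give two explicit series of cyclic trigonal curves with simple Jacobian. The first one consists of families of genus $12k$, for every $k\ge 2$. By a monodromy argument, we prove that the endomorphism algebra of the very general member is the indefinite rational quaternion algebra of discriminant $6$. It follows that each of the four types of Albert occurs for simple Jacobians of arbitrarily large dimension. The second series contains a curve of genus $\frac32(p-1)$ for every prime $p\equiv 4,7 \pmod 9$, and we show that its endomorphism algebra is a division algebra of degree three over its centre.
\end{abstract}

\maketitle

\section{Introduction}

Every division algebra with a positive involution is the endomorphism algebra $\End^0(A)=\End(A)\otimes\QQ$ of a simple complex abelian variety $A$ (see \cite{shimura}). Very little is known about which of these algebras survive when $A$ is required to be a Jacobian. Van der Geer and Oort \cite{go} expressed the expectation that the Torelli locus meets the loci of abelian varieties with large endomorphism ring more often than the dimensions predict. The evidence concerns mostly fields. Real multiplication was obtained by Mestre \cite{mestre}, by Tautz, Top and Verberkmoes \cite{ttv} and, in a general group-theoretic setting, by Ellenberg \cite{ell}. Cyclotomic fields arise from cyclic coverings of the line (\cite{zarhin}). These examples belong to the types I and IV of Albert's classification. Type III, that of the totally definite quaternion algebras, is realized by hyperelliptic curves with an action of the quaternion group (\cite{clv}). We refer to \cite{mauri} for a recent study of the groups which act on curves with simple Jacobian.

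This leaves two basic questions. The first is whether type II, that of the totally indefinite quaternion algebras, occurs in large genus. It is classical in genus $2$ (see for instance \cite{hm}). However, the abelian varieties of dimension $g$ with multiplication by such an algebra have at most $g(g+2)/8$ moduli, so that the expected dimension of the intersection with the Torelli locus is negative for $g\ge 8$. Automorphisms of the curve cannot generate the algebra either, because its finite multiplicative subgroups are cyclic. The second question is whether the endomorphism algebra of a simple Jacobian can have degree greater than two over its centre. We know of no previous example, in any genus.

In this paper we answer both questions affirmatively. To be more precise, consider the rational function
\[
u(x)=\frac{2\,(x^2+5x-5)^3}{729\,x}-1,
\]
and let $e_1,e_2$ be two of the three roots of $x^3+12x^2+21x-125$. Let $\cU\subset\CC^k$ be the set of the points $a=(a_1,\dots,a_k)$ such that $0,1,a_1^2,\dots,a_k^2$ are distinct. For $a\in\cU$ we denote by $X_a$ the smooth projective curve with equation
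\begin{equation}\label{eqX}
y^3=\frac{x-e_1}{x-e_2}\ \prod_{j=1}^k\frac{u(x)-a_j}{u(x)+a_j}.
\end{equation}
Our first result reads as follows.

\begin{thm}\label{thmA}
Let $k\ge 2$. The curve $X_a$ has genus $12k$. For very general $a\in\cU$ its Jacobian is simple, and $\End^0(JX_a)$ is the indefinite quaternion algebra over $\QQ$ of discriminant $6$.
\end{thm}

In particular, these simple Jacobians have Picard number $3$, and their groups of automorphisms are commensurable with a cocompact Fuchsian group. The extra endomorphism comes from a correspondence lying over the curve $u(x)=-u(x')$. Correspondences of a similar kind were used by Smith \cite{smith} to produce isogenies between Jacobians. Here the correspondence is encoded by a complex Hadamard matrix of order six, and it conjugates the trigonal automorphism into its inverse. To see that there are no further endomorphisms, we deform the curve until two branch values $\pm a_j$ collide. An endomorphism has to preserve all the resulting spaces of vanishing cycles, and their relative position is rigid enough to determine it.

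For the second question, set $\omega=e^{2\pi i/3}$ and let $E$ be the elliptic curve $v^2+v=x^3$, on which $\ZZ[\omega]$ acts by $\omega\cdot(x,v)=(\omega x,v)$. Let $p\equiv 1\pmod 3$ be a prime and write $p=\pi\bar\pi$ in $\ZZ[\omega]$. There is a rational function $u_\pi$ of degree $p$ such that $x(\pi Q)=u_\pi(x(Q))$ for all $Q\in E$. Let $C$ be the smooth projective curve with equation
\begin{equation}\label{eqC}
y^3=u_\pi(x).
\end{equation}
We prove the following:

\begin{thm}\label{thmB}
Let $p$ be a prime congruent to $4$ or $7$ modulo $9$. The curve $C$ has genus $\frac32(p-1)$ and its Jacobian is simple. Moreover, $\End^0(JC)$ is a division algebra of degree three over its centre, which is a CM field of degree $\frac13(p-1)$.
\end{thm}

For $p=7$ the genus is $9$, the smallest dimension in which such an algebra can act on a complex abelian variety. The use of an isogeny of elliptic curves to obtain real multiplication is due to Mestre \cite{mestre}; we combine it with an automorphism of order nine. The algebra that appears is a variant of those studied by Amitsur in \cite{amitsur}. Since $C$ does not move in a family, we replace the monodromy with the action of the Galois group, which we control through congruences modulo $3$ and modulo $p$.

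Our constructions give no algebra of degree greater than three, and no indefinite rational quaternion algebra other than that of Theorem \ref{thmA}. We do not know whether these occur in large genus. Sections 2 and 3 contain the proof of Theorem \ref{thmA}. Sections 4 and 5 contain the proof of Theorem \ref{thmB} and can be read independently. Throughout the paper, $K=\QQ(\omega)$.

\section{Quaternionic multiplication on $JX_a$}

In this section we describe the monodromy of $X_a$ over the line with coordinate $t=u(x)$, and we use it to construct the endomorphisms. We start from the identity
\[
(x^2+5x-5)^3-729x=(x+1)^3(x^3+12x^2+21x-125).
\]
The last factor has three distinct roots, none of which is $0$ or $-1$. Hence $u$ has degree $6$, and its ramification indices over $1$, $-1$ and $\infty$ are $(3,1,1,1)$, $(3,3)$ and $(5,1)$ respectively. By the Riemann--Hurwitz formula there is no further ramification. Therefore the right hand side of \eqref{eqX} has $6k+1$ simple zeros and $6k+1$ simple poles, and $X=X_a$ has genus $12k$.

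Let $\sigma$ be the automorphism $(x,y)\mapsto(x,\omega y)$. Since $X/\langle\sigma\rangle$ is rational, $H:=H_1(X,\QQ)$ is a $K$-vector space, with $\omega$ acting as $\sigma$. The map $f=u\circ x\colon X\to\PP^1$ has degree $18$ and is branched over $\pm1,\pm a_1,\dots,\pm a_k,\infty$. We set
\[
V:=\ker(1+\sigma+\sigma^2)\subset\QQ[f^{-1}(0)].
\]
This is a $K$-vector space as well. It is the direct sum of six lines, one for each orbit of $\sigma$, and the monodromy of $f$ acts $K$-linearly and permutes them.

Choose simple paths from $0$ to $1,a_1,\dots,a_k$ such that these paths and their images under $t\mapsto -t$ meet only at $0$. Let $\ell_0,\ell_1,\dots,\ell_k$ be the corresponding counterclockwise loops. Together with their images $-\ell_0,\dots,-\ell_k$, they generate the fundamental group of the complement of the branch locus. For $j\ge1$ the monodromy of $\ell_j$ on $V$ is the scalar $\omega$, and that of $-\ell_j$ is $\bar\omega$. We call $\gamma$ and $\gamma'$ the monodromies of $\ell_0$ and $-\ell_0$. Then the monodromy of a large circle is conjugate to $\gamma\gamma'$. Looking at \eqref{eqX} over $1$, $-1$ and $\infty$, we find that:
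\begin{itemize}
\item[(a)] $\gamma^3=1$, and $\gamma$ permutes three of the lines cyclically and acts on the other three by the scalars $1,\omega,\bar\omega$;
\item[(b)] $\gamma'^3=1$, and $\gamma'$ preserves none of the six lines;
\item[(c)] $\gamma\gamma'$ permutes five of the lines cyclically and is the identity on the sixth.
\end{itemize}

\begin{lem}\label{lemT}
\begin{enumerate}
\item A $K$-linear endomorphism of $V$ which commutes with $\gamma$ and $\gamma'$ is a scalar.
\item There is a $K$-antilinear map $T\colon V\to V$ such that $T^2=6$ and $T\gamma=\gamma'T$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $v_1$ span the line fixed by $\gamma\gamma'$, and put
\[
v_2=\gamma'v_1,\quad v_3=\gamma'v_2,\quad v_4=\gamma v_1,\quad v_5=\gamma'v_4,\quad v_6=\gamma'v_5.
\]
Then $\gamma v_2=v_1$, and hence $\gamma v_4=v_2$. The vectors $v_3$ and $v_4$ are not proportional, since otherwise a set of three lines would be invariant, against (c). Thus $v_1,\dots,v_6$ span the six lines, and $v_3,v_5,v_6$ are eigenvectors of $\gamma$ with distinct eigenvalues. Replacing $(\gamma,\gamma')$ with $(\lambda\gamma,\bar\lambda\gamma')$, where $\lambda^3=1$, changes neither the properties (a)--(c) nor the statement. So we may assume that
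\[
\gamma v_3=v_3,\qquad \gamma v_5=\rho v_5,\qquad \gamma v_6=\rho^2v_6,\qquad\text{with } \rho\in\{\omega,\bar\omega\}.
\]

By (b) and (c), the group generated by $\gamma$ and $\gamma'$ is doubly transitive on the six lines. Hence a matrix commuting with it has constant diagonal, and its remaining entries vanish as soon as one of them does. The entry in position $(3,5)$ is zero because $\rho\ne1$. This proves (1).

For (2), consider the symmetric matrix $S=(\rho^{\,n_{ij}})$, where
\[
(n_{ij})=\begin{pmatrix}
0&2&0&0&0&1\\
2&0&0&0&1&0\\
0&0&0&2&2&2\\
0&0&2&1&0&0\\
0&1&2&0&1&2\\
1&0&2&0&2&1
\end{pmatrix}.
\]
The difference of any two distinct rows of $(n_{ij})$ contains each residue modulo $3$ exactly twice, so that $S\bar S=6$. Let $T$ be the antilinear map which sends $v_j$ to the $j$-th column $s_j$ of $S$. Then $T^2=6$. The map $\gamma'$ permutes the basis as $(1\,2\,3)(4\,5\,6)$, and one reads from the matrix that
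\[
\gamma's_1=s_4,\quad\gamma's_4=s_2,\quad\gamma's_2=s_1,\quad\gamma's_3=s_3,\quad\gamma's_5=\bar\rho s_5,\quad\gamma's_6=\bar\rho^{\,2}s_6.
\]
These equalities say that $\gamma'T=T\gamma$.
\end{proof}

The matrix $S$ is a Hadamard matrix in the sense of Butson \cite{butson}. The fact that such a matrix of order six exchanges the two classes of elements of order three in the symmetric group $S_6$ is explained in \cite{gop}.

Let $w$ be a path which starts at $0$ and avoids the branch points, except possibly at its end. For $v\in V$ we denote by $h_w(v)$ the $1$-chain on $X$ formed by the lifts of $w$, each taken with the coefficient that its initial point has in $v$. The map $h_w$ is $K$-linear. We always consider chains modulo boundaries.

\begin{prop}\label{propQM}
For every $a\in\cU$, the algebra $\End^0(JX_a)$ contains an element $T$ such that $T^2=6$ and $T\sigma=\sigma^{-1}T$. The subalgebra $B=K\oplus KT$ is the indefinite quaternion algebra of discriminant $6$.
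\end{prop}

\begin{proof}
The map $T$ of Lemma \ref{lemT} exchanges by conjugation $\gamma$ with $\gamma'$, and $\omega$ with $\bar\omega$. Hence it intertwines the monodromy of any loop $w$ with that of $-w$. Extend $T$ by zero on the $\sigma$-invariant part of $\QQ[f^{-1}(0)]$. Its matrix is then a function on $f^{-1}(0)\times f^{-1}(0)$ which is constant on the orbits of the loops, acting as $(w,-w)$. These orbits correspond to the irreducible components of the curve $\{f(P)=-f(Q)\}\subset X\times X$. Therefore a rational combination of these components is a correspondence which sends $h_w(v)$ to $h_{-w}(Tv)$. Every class in $H$ is represented by a sum of chains $h_w(v)$ with $w$ a loop and $v\in V$, so the induced element of $\End^0(JX)$ satisfies the two relations.

The algebra $B=(-3,6)_\QQ$ splits at infinity and at the primes not dividing $6$. It is ramified at $2$, because $2$ is inert in $K$ and $6$ has odd valuation at $2$. Hence it is ramified exactly at $2$ and $3$.
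\end{proof}

\section{The simplicity of $JX_a$}

We now let $a$ vary, and we assume that $k\ge2$. We take the base point of $\cU$ in such a way that
\[
a_1,\ 1,\ a_2,\ \dots,\ a_k
\]
lie on the unit circle, in the half-plane $\operatorname{Re}t>0$, in order of increasing argument. As paths we take the segments. We write $\delta_j=[0,a_j]$ and $h_j=h_{\delta_j}$, $h_j'=h_{-\delta_j}$ for $j\geq 1$, and we write $h_0$, $h_0'$ for the maps attached to $[0,1]$, $[0,-1]$. With this notation,
\begin{equation}\label{loops}
h_{\ell_0}=h_0\circ(1-\gamma),\quad h_{-\ell_0}=h_0'\circ(1-\gamma'),\quad h_{\ell_j}=(1-\omega)h_j,\quad h_{-\ell_j}=(1-\bar\omega)h_j'.
\end{equation}
The three lifts of $\pm\delta_j$ which start in an orbit of $\sigma$ end at the same point. So the boundary of $h_j(v)$ and of $h'_j(v)$ is $-v$, for $j\ge 1$. The same holds for $h_0(v)$ if and only if $v\in(1-\gamma)V$, and similarly for $h_0'$. In this way we get $K$-linear maps from $V$ to $H$:
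\begin{equation}\label{generators}
h_j-h_j',\quad h_1-h_j\quad(j\ge1),\qquad b:=(h_0-h_2)\circ(1-\gamma),\qquad b':=(h_0'-h_2')\circ(1-\gamma').
\end{equation}

\begin{lem}\label{lemspan}
The images of the maps \eqref{generators} span $H$.
\end{lem}

\begin{proof}
The complement of the $2k+2$ segments is a disc containing a single branch point. Its preimage is a union of discs, so the preimage of the segments carries the homology of $X$. Since $\sigma$ has no invariants on $H$, every class has the form $\sum_{j\ge0}\big(h_j(w_j)+h_j'(w_j')\big)$, where the $w_j,w_j'\in V$ have sum zero, $w_0\in(1-\gamma)V$ and $w_0'\in(1-\gamma')V$. Subtracting values of $b$ and $b'$ we can make $w_0=w_0'=0$. What remains is a sum of values of the other maps.
\end{proof}

We call a path $\delta$ from $0$ to one of the $a_j$ \emph{admissible} if it is simple, leaves $0$ along a ray, stays in the right half-plane and meets no other branch point. For such a path we define $c_\delta\colon V\to H$ and $r_\delta\colon H\to V$ by
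\[
c_\delta=h_\delta-h_{-\delta},\qquad (r_\delta z,v)=\langle z,c_\delta v\rangle .
\]
Here $\langle\,,\rangle$ is the intersection form, and $(\,,)$ is the scalar product for which the points of $f^{-1}(0)$ are orthonormal. Both maps are $K$-linear. We say that two admissible paths $\delta,\delta'$ are \emph{separate} if they meet only at $0$. In this case the arcs $\delta\cup-\delta$ and $\delta'\cup-\delta'$ cross exactly once, at the origin, and therefore
\begin{equation}\label{separate}
r_{\delta'}c_\delta=\pm\,\mathrm{id}_V,\qquad r_{\delta}c_{\delta'}=\pm\,\mathrm{id}_V .
\end{equation}

From now on, $\varphi$ is a $K$-linear endomorphism of $H$ which commutes with a subgroup of finite index of the monodromy group of the family $\{X_a\}_{a\in\cU}$.

\begin{lem}\label{lemPL}
Let $\delta,\delta'$ be separate admissible paths. There is a unique endomorphism $\varphi_\delta$ of $V$ such that $\varphi c_\delta=c_\delta\varphi_\delta$. It satisfies $r_\delta\varphi=\varphi_\delta r_\delta$ and $\varphi_\delta=\varphi_{\delta'}$.
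\end{lem}

\begin{proof}
Let $a_j$ be the end of $\delta$. Move $a_j$ along $\delta$ until it is close to $0$, let it turn once around $0$, and bring it back. On the $t$-plane this loop of $\cU$ induces the Dehn twist about the boundary of a thin disc around $\delta\cup-\delta$. The preimage of the disc consists of six cyclic triple coverings, each branched at two points with opposite monodromies. Each of them is a pair of pants. Up to sign, the classes of their eighteen boundary curves are $c_\delta(P-\sigma P)$, with $P\in f^{-1}(0)$. Up to a deck transformation, the monodromy on $X$ is the product of the twists about these curves. By the Picard--Lefschetz formula, the logarithm of this product is, up to sign,
\[
z\longmapsto\sum_P\,(r_\delta z,P-\sigma P)\,c_\delta(P-\sigma P)=c_\delta(1-\sigma)(1-\sigma^{-1})r_\delta z=3c_\delta r_\delta z .
\]
Hence $\varphi$ commutes with $c_\delta r_\delta$. By \eqref{separate}, $c_\delta$ is injective and $r_\delta$ is surjective. This gives the existence and the uniqueness of $\varphi_\delta$, and the equality $r_\delta\varphi=\varphi_\delta r_\delta$. Finally, $\varphi_{\delta'}r_{\delta'}c_\delta=r_{\delta'}\varphi c_\delta=r_{\delta'}c_\delta\varphi_\delta$, so that $\varphi_\delta=\varphi_{\delta'}$.
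\end{proof}

\begin{prop}\label{propscalar}
The endomorphism $\varphi$ is the multiplication by an element of $K$.
\end{prop}

\begin{proof}
Put $\psi=\varphi_{\delta_1}$, and let $\cL$ be the $K$-vector space of the $K$-linear maps $l\colon V\to H$ such that $\varphi l=l\psi$. We first show that $\cL$ contains the maps \eqref{generators}.

Composing paths from left to right, consider
\[
\delta_j,\quad \ell_1\delta_j\quad(j\ge2),\qquad\ell_0\delta_2,\qquad\ell_1\ell_0\delta_2 .
\]
Each of them is homotopic to an admissible path separate from $\delta_1$. This is clear for $\delta_j$. For the others, leave the origin just before the first point to be encircled and let the argument increase, passing outside the points to be encircled and inside the remaining ones. By Lemma \ref{lemPL}, the maps $c_\delta$ attached to all these paths and to $\delta_1$ belong to $\cL$. Now \eqref{loops} gives
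\begin{align*}
c_{\delta_j}&=h_j-h_j',\\
c_{\ell_1\delta_j}&=(1-\bar\omega)c_{\delta_1}+\bar\omega\,c_{\delta_j}+(\bar\omega-\omega)(h_1-h_j),\\
c_{\ell_0\delta_2}&=c_{\delta_2}+b-b',\\
c_{\ell_1\ell_0\delta_2}&=c_{\ell_1\delta_2}+\omega b-\bar\omega b'.
\end{align*}
Since $\omega\neq\bar\omega$, all the maps \eqref{generators} are in $\cL$.

Next, let $\delta$ be the admissible path which leaves the origin between $1$ and $a_2$, passes outside the point $1$ and ends at $a_1$. It is separate from $\delta_2$, hence $r_\delta\varphi=\psi r_\delta$. The cycle $b(v)$ lies over the broken line from $a_2$ through $0$ to $1$, which the arc $\delta\cup-\delta$ crosses once, at the origin. Therefore $r_\delta b=\pm(1-\gamma)$, and in the same way $r_\delta b'=\pm(1-\gamma')$. From
\[
\psi\, r_\delta b=r_\delta\varphi b=r_\delta b\,\psi
\]
and the analogous equality for $b'$, we see that $\psi$ commutes with $\gamma$ and $\gamma'$. By Lemma \ref{lemT} it is a scalar, and by Lemma \ref{lemspan} so is $\varphi$.
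\end{proof}

We can now conclude.

\begin{proof}[Proof of Theorem \ref{thmA}]
Outside a countable union of proper analytic subsets of $\cU$, every endomorphism of $JX_a$ remains a morphism of Hodge structures under any parallel transport. For such $a$, the group $\pi_1(\cU,a)$ acts on the lattice $\End(JX_a)$ and preserves the positive definite form given by the Rosati involution. So it acts through a finite group. By Proposition \ref{propscalar}, the $K$-linear elements of $\End^0(JX_a)$ lie in $K$. Every element of $\End^0(JX_a)$ is the sum of a $K$-linear and a $K$-antilinear one, and the product of an antilinear element with $T$ is linear. Thus $\End^0(JX_a)=B$. Since $B$ is a division algebra, $JX_a$ is simple.
\end{proof}

\section{A division algebra of degree three acting on $JC$}

In the rest of the paper $p\equiv4,7\pmod 9$ is a prime, $\fp=(\pi)$ and $\zeta=e^{2\pi i/p}$. The symbols of the two previous sections are no longer in use. Here we construct the algebra of Theorem \ref{thmB} and compute the traces of Frobenius on the curve \eqref{eqC}.

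The divisor of the function $x$ on $E$ is $(P_0)+(-P_0)-2(0)$, where $P_0=(0,0)$ generates the kernel of $\theta=\sqrt{-3}$. It follows that $u_\pi$ has $p$ simple zeros, one simple pole and $\frac{p-1}2$ double poles. Hence $C$ has genus $g=\frac32(p-1)$.

Let $R$ be a generator of $\ker\pi$, and define $r\in\FF_p^*$, of order three, by $\omega R=rR$. Let $\tC$ be the smooth model of the curve $\{(Q,y)\in E\times\PP^1\mid y^3=x(\pi Q)\}$. With $\zeta_9=e^{2\pi i/9}$, it has the automorphisms
\[
\tau(Q,y)=(Q+R,y),\qquad\iota(Q,y)=(-Q,y),\qquad\sigma(Q,y)=(\omega Q,\zeta_9y).
\]
They satisfy $\iota\tau\iota=\tau^{-1}$, $\sigma\tau\sigma^{-1}=\tau^r$ and $\sigma\iota=\iota\sigma$. We have $C=\tC/\langle\iota\rangle$, while $C_0:=\tC/\langle\tau\rangle$ is the curve $v^2+v=y^9$, on which $\iota$ induces the hyperelliptic involution.

The quotients $\tC/\langle\tau,\iota\rangle$ and $C/\langle\sigma^3\rangle$ are rational. Hence $\tau+\tau^{-1}$ and $\sigma^3$ generate in $\End^0(JC)$ a copy of the field
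\[
M=\QQ(\zeta+\zeta^{-1},\omega),
\]
of degree $p-1$. Conjugation by $\sigma$ acts on $M$ as the automorphism of order three given by $\zeta\mapsto\zeta^r$, $\omega\mapsto\omega$. Let $Z$ be its fixed field, which is a CM field of degree $\frac{p-1}3$.

\begin{prop}\label{propD}
The subalgebra $D=M\oplus M\sigma\oplus M\sigma^2$ of $\End^0(JC)$ is a division algebra of degree three over $Z$, and $H_1(C,\QQ)$ is free of rank one over $D$.
\end{prop}

\begin{proof}
The elements of $M$ and $\sigma$ satisfy the relations of the cyclic algebra attached to $M/Z$ and to $\sigma^3=\omega$. This algebra is simple, so it embeds in $\End^0(JC)$. It is a division algebra unless $\omega$ is a norm from $M$. A prime of $Z$ over $p$ has residue field $\FF_p$ and is totally ramified in $M$. So a unit which is a norm is a cube in $\FF_p$. This fails for $\omega$, as $p\not\equiv1\pmod 9$. Finally, $\dim_\QQ D=3(p-1)=2g$.
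\end{proof}

For $m\in\FF_p$ and $i=1,2$, let $W_{m,i}\subset H^1(\tC,\Qbar)$ be the subspace where $\tau^*=\zeta^m$ and $(\sigma^3)^*=\omega^i$. The map $(Q,y)\mapsto\pi Q$ is an abelian covering $\tC\to E$ with group $\langle\tau,\sigma^3\rangle$. It is branched at $0,\pm P_0$, with the same local monodromy at the three points. By the Chevalley--Weil formula,
\begin{equation}\label{hodge}
(h^{1,0},h^{0,1})(W_{m,1})=(2,1),\qquad (h^{1,0},h^{0,1})(W_{m,2})=(1,2)
\end{equation}
for every $m$. The $p-1$ eigenspaces of $M$ on $H^1(C,\Qbar)$ are
\[
H_{m,i}=(W_{m,i}\oplus W_{-m,i})^{\iota}\cong W_{m,i},\qquad m\in\FF_p^*/\pm1,\quad i=1,2 .
\]

The curves above and $\sigma^3$ are defined over $K$. We shall use the fields
\[
F_0=K(x(R)^3)\ \subset\ F=K(x(R))\ \subset\ F_1=K(R).
\]
Let us recall some facts on complex multiplication. The curve $E$ has good reduction at $p$, and $\pi$ reduces to an inseparable isogeny modulo $\fp$ and to a separable one modulo $\bar\fp$. Consequently $F_1/K$ has group $\FF_p^*$, is totally ramified at $\fp$ and is unramified at $\bar\fp$. In particular $[F_1:F]=2$, $[F:F_0]=3$ and $\zeta_9\notin F_1$. Moreover $x^3$ is a Weber function of $E$, so that $F_0$ is the ray class field of $K$ modulo $\fp$ (\cite[Theorem II.5.6]{silverman}). Thus $F_0/K$ is unramified at $\theta$.

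The elements of $M$ are defined over $F$. We fix an embedding $\Qbar\subset\Qbar_p$. After this extension of scalars, the absolute Galois group $G_F$ acts on each $H_{m,i}$, and $G_{F_1}$ acts on each $W_{m,i}$. Let $w$ be a prime of $F$, with residue field $\FF_q$. We always discard finitely many primes, including those dividing $6p$ and those of bad reduction. Let $a_{m,i}(w)$ be the trace on $H_{m,i}$ of the geometric Frobenius at $w$.

Set $\epsilon=1$ if $w$ splits in $F_1$ and $\epsilon=-1$ if $w$ is inert. The Frobenius endomorphism of $E$ modulo $w$ is an element $\phi\in\ZZ[\omega]$. It satisfies $\phi\equiv\epsilon\pmod\pi$ and, since $P_0$ is rational, $\phi\equiv1\pmod\theta$. We put
\[
\nu=\frac{\epsilon\phi-1}{\pi},\qquad \Sigma=\ker(\epsilon\phi-1)\subset E(\overline\FF_q),
\]
and we define a surjective homomorphism $j\colon\Sigma\to\FF_p$ by $\nu P=j(P)R$. Notice that $x(P)\in\FF_q$ for every non-zero $P\in\Sigma$. For $z\in\FF_q^*$, let $l(z)\in\ZZ/3$ be given by $z^{(q-1)/3}=\omega^{l(z)}$.

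\begin{lem}\label{lemtrace}
We have
\begin{equation}\label{trace}
a_{m,i}(w)=-\sum_{P\in\Sigma\smallsetminus\{0,\pm P_0\}}\zeta^{\,m\,j(P)}\,\omega^{\,i\,l(x(P))}.
\end{equation}
If $\epsilon=1$, the same expression with $m=0$ is the trace of Frobenius on $W_{0,i}$.
\end{lem}

\begin{proof}
Let $\Phi$ be the Frobenius endomorphism of $\tC$ modulo $w$, composed with $\iota$ if $\epsilon=-1$. It commutes with $\tau$ and $\sigma^3$, and it induces the Frobenius of $C$. So $a_{m,i}(w)$ is the trace of $\Phi^*$ on $W_{m,i}$. By the Lefschetz formula, this trace equals
\[
-\frac1{3p}\sum_{j\in\FF_p}\ \sum_{l\in\ZZ/3}\zeta^{mj}\omega^{il}\,\#\{z\in\tC(\overline\FF_q)\mid\Phi z=\tau^j\sigma^{3l}z\}.
\]
The points $z$ which are counted are those lying over some $P\in\Sigma$. If $P\neq0,\pm P_0$ there are $3p$ of them, and each is counted only for $(j,l)=(j(P),l(x(P)))$. A point over $0$ or $\pm P_0$ is counted for all three values of $l$, so its contribution vanishes.
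\end{proof}

The formula simplifies modulo $3$ when $w$ is inert.

\begin{lem}\label{lemmod3}
Assume that $w$ is inert in $F_1$. There are $L_j\in\ZZ/3$, for $j\in\FF_p$, such that $L_j-l(x(jR))$ does not depend on $j\ne0$ and, for every $m\neq0$,
\[
a_{m,1}(w)\equiv1-(\omega-1)\sum_{j\in\FF_p}L_j\,\zeta^{mj}\pmod{3\,\ZZ[\omega,\zeta]}.
\]
In particular, $a_{m,1}(w)\ne0$.
\end{lem}

\begin{proof}
We have $\epsilon\phi-1\equiv1\pmod\theta$. Hence $\pm P_0\notin\Sigma$, and $\nu$ permutes the points $\pm P_0$. Let $L_j$ be the sum of $l(x(P))$ over the non-zero $P\in\Sigma$ with $j(P)=j$. The congruence follows from \eqref{trace}, because $\omega^l\equiv1+l(\omega-1)\pmod 3$ and $\sum_{P\ne0}\zeta^{mj(P)}=-1$. The isogeny $\nu$ is separable, and the norm of $x$ with respect to $\nu$ has the same divisor as $x$. Therefore there is a constant $c$ such that
\[
\prod_{\nu P=jR}x(P)=c\cdot x(jR)\qquad\text{for all } j\ne0 .
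\]
It follows that $c\in\FF_q^*$ and $L_j=l(c)+l(x(jR))$.
\end{proof}

\section{The simplicity of $JC$}

Set $\cE=\End^0(JC)$. The goal of this section is to prove that $\cE=D$. We first treat the endomorphisms which preserve each of the spaces $H_{m,i}$, and then those which move one of them to another. We begin with a congruence modulo $p$.

\begin{lem}\label{lemnonab}
The group $G_{F_1}$ does not act on $H^1(C,\Qbar_p)$ through an abelian quotient.
\end{lem}

\begin{proof}
Assume that it does, so that every commutator has trace $3$ on $H_{1,1}$ and on $H_{1,2}$. By Lemma \ref{lemtrace} and Chebotarev's theorem, the characters of $G_{F_1}$ on $H_{1,i}$ and on $W_{0,i}$ are congruent modulo the maximal ideal of $\overline\ZZ_p$. Now $W_{0,1}\oplus W_{0,2}$ is the cohomology of the abelian threefold $A\subset JC_0$ on which $\sigma$ generates the ring $\ZZ[\zeta_9]$. Hence every commutator has trace $3$ on the $\FF_p$-vector space $A[\fq]$, for each of the two primes $\fq$ of $\ZZ[\omega]$ over $p$. Since $p\equiv4,7\pmod 9$, these primes are inert in $\ZZ[\zeta_9]$. Thus $A[\fq]$ is a line over $\FF_{p^3}$.

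Consider a place of $F_1(\zeta_9)$ over $\bar\fp$. It is unramified over $\QQ$, and $A$ has good reduction there. By \eqref{hodge}, for one of the primes $\fq$ the $p$-divisible group $A[\fq^\infty]$, of height $3$, has dimension $1$. It is connected, because the action of $\ZZ[\zeta_9]$ forces the height of its \'etale quotient to be a multiple of $3$. The non-zero $p$-torsion points of a one-dimensional formal group of height $3$ over an unramified base have valuation $1/(p^3-1)$, so inertia permutes them transitively (see \cite[\S1.9]{serre}). Therefore the image of $G_{F_1}$ in $\Aut A[\fq]$ contains $\FF_{p^3}^*$.

On the other hand, an element of $G_{F_1}$ which moves $\zeta_9$ conjugates $\sigma$ into $\sigma^4$ or $\sigma^7$. So it acts on $A[\fq]$ semilinearly, with respect to a non-trivial automorphism of $\FF_{p^3}$. Its commutators with $\FF_{p^3}^*$ are the $p^2+p+1$ elements of norm one. But only $p^2$ elements of $\FF_{p^3}$ have trace $3$, a contradiction.
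\end{proof}

\begin{prop}\label{propcentr}
The centralizer of $M$ in $\cE$ is $M$.
\end{prop}

\begin{proof}
Let $L$ be the centralizer of $D$ in $\cE$. Then the centralizer of $Z$ is $D\otimes_ZL$, and that of $M$ is $M\otimes_ZL$. By Proposition \ref{propD}, $L$ is a $Z$-subalgebra of $D^{\mathrm{op}}$. So it is $Z$, or a cubic extension of $Z$, or the whole of $D^{\mathrm{op}}$. In the last case every linear endomorphism of $H_{1,1}$ would preserve the Hodge decomposition, which contradicts \eqref{hodge}.

Assume that $L$ is a cubic extension of $Z$. Then each $H_{m,i}$ is the sum of three distinct eigenlines of $L$. The group $G_F$ fixes $M$ pointwise and preserves $D$, hence it acts on $L$ through $\Aut(L/Z)$, a group of order $1$ or $3$. If this action is trivial, $G_F$ preserves all the eigenlines, against Lemma \ref{lemnonab}. Otherwise, Chebotarev's theorem provides a prime $w$ which is inert in $F_1$ and whose Frobenius acts non-trivially on $L$. This Frobenius permutes the three eigenlines in $H_{1,1}$ cyclically, so that $a_{1,1}(w)=0$. This contradicts Lemma \ref{lemmod3}.
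\end{proof}

It remains to compare different eigenspaces. As in Ribet's work \cite{ribet}, an extra endomorphism would force the traces on two of them to differ by a character. We exclude this by means of the following:

\begin{lem}\label{lemcubes}
Let $m\in\FF_p^*$. Assume that
\[
z_j=\frac{x(mjR)\,x(R)}{x(jR)\,x(mR)}
\]
is a cube in $F$ for every $j\in\FF_p^*$. Then $m\in\{\pm1,\pm r,\pm r^2\}$.
\end{lem}

\begin{proof}
We work in $\Qbar_3$. Choose $x_0$ with $4x_0^3=-1$, and put $x=x_0(1+\theta\xi)$ and $2v+1=\sqrt{3\theta}\,\eta$. The equation of $E$ becomes
\[
\eta^2=\xi^3-\theta\xi^2-\xi,
\]
which has good reduction. Hence the numbers $\xi(jR)$, for $j\in\FF_p^*/\pm1$, are integral and have distinct residues. We deduce that $x(R)^3\equiv-1\pmod3$ and
\begin{equation}\label{expansion}
z_j\equiv1+\theta\big(\xi(mjR)-\xi(jR)-\xi(mR)+\xi(R)\big)\pmod 3 .
\end{equation}

A generator of $\Gal(F/F_0)$ multiplies all the $x(jR)$ by $\omega$. So $z_j\in F_0$, and by Kummer theory $z_j=x(R)^{3n}b^3$ for some integer $n$ and some $b\in F_0$. The element $b$ is a $3$-adic unit, and $\theta$ is a uniformizer of the completion of $F_0$. Thus $b$ is congruent modulo $\theta$ to a root of unity of order prime to $3$. Taking cubes, we see that $z_j$ is congruent modulo $3$ to such a root of unity, which must be $1$. By \eqref{expansion}, the residue of $\xi(mP)-\xi(P)$ is the same for all non-zero $P\in\ker\pi$.

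The covering radius of the lattice $\ZZ[\omega]$ is $1/\sqrt3$. Hence there is $\mu\in\ZZ[\omega]$ with $\mu\equiv m\pmod\pi$ and $|\mu|^2\le p/3$. On the reduction of $E$ we have $\xi\circ\mu=U(\xi)$, where $U$ is a rational function of degree $|\mu|^2$ with a pole at infinity. The function $U(\xi)-\xi$ has degree at most $p/3$, and it takes the same value at $\frac{p-1}2>\frac p3$ points. So it is constant, $U$ has degree one, and $\mu$ is a unit.
\end{proof}

\begin{prop}\label{proptwist}
Assume that $a_{m',i}(w)/a_{m,i}(w)$ is a root of unity for almost all primes $w$ of $F$ which are inert in $F_1$. Then $m'/m\in\{\pm1,\pm r,\pm r^2\}$.
\end{prop}

\begin{proof}
Applying an automorphism of $\QQ(\omega,\zeta)$ to \eqref{trace}, we may assume that $i=1$ and $m=1$. The symmetry $P\mapsto-P$ shows that the traces lie in $M$, whose roots of unity are the $\pm\omega^e$. Both traces are congruent to $1$ modulo $\omega-1$, hence $a_{m',1}(w)=\omega^ea_{1,1}(w)$ for some $e$. Lemma \ref{lemmod3} now gives
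\[
e+\sum_{j\in\FF_p}(L_j-L_{m'j})\,\zeta^{m'j}=0\qquad\text{in }\ZZ[\zeta]/3 .
\]
The only linear relations among $1,\zeta,\dots,\zeta^{p-1}$ in this ring are the multiples of their sum. Therefore $L_j-L_{m'j}=l(x(jR))-l(x(m'jR))$ is independent of $j\ne0$. In other words, the numbers $z_j$ of Lemma \ref{lemcubes}, formed with $m'$, are cubes modulo almost every inert prime $w$. A cubic Kummer extension of $F$ is linearly disjoint from the quadratic extension $F_1$. So, by Chebotarev's theorem, the $z_j$ are cubes in $F$, and Lemma \ref{lemcubes} applies.
\end{proof}

We are in a position to finish.

\begin{proof}[Proof of Theorem \ref{thmB}]
For each of the $p-1$ pairs $s=(m,i)$, let $e_s\in M\otimes\Qbar$ be the projector onto $H_s$. The semisimple algebra $\cE\otimes\Qbar$, viewed inside $\End H^1(C,\Qbar)$, is the direct sum of the subspaces $\cE_{s's}=e_{s'}(\cE\otimes\Qbar)e_s$. By Proposition \ref{propcentr} we have $\cE_{ss}=\Qbar e_s$, so the idempotents $e_s$ are primitive. Hence each $\cE_{s's}$ has dimension at most one, and its non-zero elements are isomorphisms $H_s\to H_{s'}$.

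Suppose that $\cE_{s's}\neq0$, with $s=(m,i)$ and $s'=(m',i')$. The isomorphism preserves the Hodge decomposition, so $i=i'$ by \eqref{hodge}. The group $G_F$ acts on $\cE$ through a finite quotient and fixes $M$. Thus it acts on the line $\cE_{s's}$ by a character of finite order, and the representations $H_s$ and $H_{s'}$ differ by this character. By Proposition \ref{proptwist}, $m'/m\in\{\pm1,\pm r,\pm r^2\}$. So for each $s$ there are at most three possibilities for $s'$, and
\[
\dim_\QQ\cE\le3(p-1)=\dim_\QQ D .
\]
We conclude that $\cE=D$. This is a division algebra, and therefore $JC$ is simple.
\end{proof}

\begin{thebibliography}{99}

\bibitem{amitsur} S.~A. Amitsur, \emph{Finite subgroups of division rings}, Trans. Amer. Math. Soc. \textbf{80} (1955), 361--386.

\bibitem{butson} A.~T. Butson, \emph{Generalized Hadamard matrices}, Proc. Amer. Math. Soc. \textbf{13} (1962), 894--898.

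\bibitem{clv} V. Cantoral-Farf\'an, D. Lombardo, J. Voight, \emph{Monodromy groups of Jacobians with definite quaternionic multiplication}, preprint (2023).

\bibitem{ell} J.~S. Ellenberg, \emph{Endomorphism algebras of Jacobians}, Adv. Math. \textbf{162} (2001), 243--271.

\bibitem{go} G. van der Geer, F. Oort, \emph{Moduli of abelian varieties: a short introduction and survey}, in: Moduli of curves and abelian varieties, Aspects Math. E33, Vieweg, 1999, 1--21.

\bibitem{gop} N.~I. Gillespie, P. \'O Cath\'ain, C.~E. Praeger, \emph{Construction of the outer automorphism of $S_6$ via a complex Hadamard matrix}, Math. Comput. Sci. \textbf{12} (2018), 453--458.

\bibitem{hm} K. Hashimoto, N. Murabayashi, \emph{Shimura curves as intersections of Humbert surfaces and defining equations of QM-curves of genus two}, Tohoku Math. J. \textbf{47} (1995), 271--296.

\bibitem{mauri} L. Mauri, \emph{Automorphism groups of curves with simple Jacobians}, preprint (2026), arXiv:2607.20397.

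\bibitem{mestre} J.-F. Mestre, \emph{Familles de courbes hyperelliptiques \`a multiplications r\'eelles}, in: Arithmetic algebraic geometry (Texel, 1989), Progr. Math. 89, Birkh\"auser, 1991, 193--208.

\bibitem{ribet} K.~A. Ribet, \emph{Twists of modular forms and endomorphisms of abelian varieties}, Math. Ann. \textbf{253} (1980), 43--62.

\bibitem{serre} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem{shimura} G. Shimura, \emph{On analytic families of polarized abelian varieties and automorphic functions}, Ann. of Math. \textbf{78} (1963), 149--192.

\bibitem{silverman} J.~H. Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Grad. Texts in Math. 151, Springer, 1994.

\bibitem{smith} B. Smith, \emph{Families of explicitly isogenous Jacobians of variable-separated curves}, LMS J. Comput. Math. \textbf{14} (2011), 179--199.

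\bibitem{ttv} W. Tautz, J. Top, A. Verberkmoes, \emph{Explicit hyperelliptic curves with real multiplication and permutation polynomials}, Canad. J. Math. \textbf{43} (1991), 1055--1064.

\bibitem{zarhin} Yu.~G. Zarhin, \emph{The endomorphism rings of Jacobians of cyclic covers of the projective line}, Math. Proc. Cambridge Philos. Soc. \textbf{136} (2004), 257--267.

\end{thebibliography}

\end{document}
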